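\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{tikz}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LS}{\Lambda_S}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}

\begin{document}

\title{A three-dimensional computation of the Blanchfield pairing of a link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Conway states that the Blanchfield pairing of a colored link is represented by any of its C-complex matrices. We give a short, self-contained proof which takes place in the link complement. It applies directly to every C-complex, and it uses neither $4$-manifolds nor moves between C-complexes.
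\end{abstract}

\maketitle

\section{Introduction}

The Alexander module of a knot carries a linking form, discovered by Blanchfield~\cite{Blanchfield}, which can be read off from a Seifert matrix~\cite{Kearton,Levine,FriedlPowell}. For links, the pairing lives on the torsion part of the Alexander module, and formulas came more slowly. Boundary links were treated in~\cite{Hillman,CochranOrr}, links with torsion Alexander module by Conway, Friedl and Toffoli~\cite{CFT}, and arbitrary links by Conway~\cite{Conway}. The purpose of this note is to give an elementary proof of this last result.

\medskip
Let $L=L_1\cup\dots\cup L_\mu$ be a \emph{colored link}, that is, an oriented link in $S^3$ divided into $\mu$ sublinks, and let $X_L$ be its exterior. We work over the ring
\[
\LS:=\Z[t_1^{\pm1},\dots,t_\mu^{\pm1},(1-t_1)^{-1},\dots,(1-t_\mu)^{-1}],
\]
whose field of fractions is called $Q$. Writing $TH_1(X_L;\LS)$ for the torsion submodule of the Alexander module, the Blanchfield pairing takes the form
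\[
\Bl(L)\colon TH_1(X_L;\LS)\times TH_1(X_L;\LS)\to Q/\LS .
\]

A \emph{C-complex} for $L$ is a union $F=F_1\cup\dots\cup F_\mu$ of possibly disconnected Seifert surfaces for the $L_i$ which meet only in clasps and have no triple points~\cite{Cooper,Cimasoni,CimasoniFlorens}. For $\eps\in\{\pm1\}^\mu$, pushing cycles off each $F_i$ to the side $\eps_i$ defines a map $i^\eps\colon H_1(F)\to H_1(S^3\sm F)$. A basis $\gamma_1,\dots,\gamma_n$ of $H_1(F)$ then determines the \emph{generalized Seifert matrices} $A^\eps$ and the \emph{C-complex matrix} $H$:
\[
A^\eps_{kl}:=\lk(i^\eps\gamma_k,\gamma_l),\qquad H:=\sum_\eps\prod_{i=1}^\mu(1-t_i^{\eps_i})\,A^\eps .
\]
Suppose that $v,w\in\LS^n$ represent elements of the torsion submodule $\Tors(\LS^n/H^T\LS^n)$. Choose $v_0,w_0\in\LS^n$ and non-zero $r,s\in\LS$ with $rv=H^Tv_0$ and $sw=H^Tw_0$, and put
\begin{equation}\label{eq:lambda}
\lambda_H([v],[w]):=\frac{1}{r\overline{s}}\,v_0^TH\overline{w_0}=\frac{1}{\overline{s}}\,v^T\overline{w_0}\ \in Q/\LS .
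\end{equation}
This is the definition from the corrected arXiv version of~\cite{Conway}. Its independence of the choices will also follow from our proof.

\begin{theorem}[{Conway~\cite[Theorem 1.1]{Conway}}]\label{thm:main}
For every colored link $L$ and every C-complex matrix $H$ for $L$, the pairings $\Bl(L)$ and $-\lambda_H$ are isometric.
\end{theorem}

As observed in~\cite{Conway}, this has the following consequence.

\begin{corollary}\label{cor:hermitian}
The pairing $\Bl(L)$ is hermitian.
\end{corollary}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. It pushes a totally connected C-complex into the $4$-ball, and it imports from~\cite{CFT} the homology and the twisted intersection form of the exterior. A study of nine cochain complexes relates this form to $\Bl(L)$. General C-complexes are then reached through the moves of~\cite{Cimasoni,CimasoniFlorens}, a list which was later completed in~\cite{DMO}. The recent computations with unlocalized coefficients in~\cite{CCS}, for $\mu\le2$, are four-dimensional as well.

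Our proof needs none of these ingredients. It rests on one observation: a certain weighted average $P$ of the $2^\mu$ push-offs is null-homotopic as a chain map to the twisted chains of $S^3\sm L$, by an explicit homotopy supported near $F$. The five lemma turns this homotopy into a description of the module. Because the weights add up to $1$, the pairing then reduces to an ordinary linking number in $S^3$. Apart from this, we only use excision, Alexander duality and the description of Poincar\'e duality by intersection numbers.

Several of the ideas have precedents. The final linking number computation is modeled on the classical argument for knots~\cite{Kearton,Levine}; see also~\cite{PY}. Cutting along a C-complex to present the Alexander module is due to Cooper~\cite{Cooper} and to Cimasoni and Florens~\cite{CimasoniFlorens}, who obtain the presentation over $\LS$ for totally connected C-complexes. A multiple of $P$ appears in~\cite[Section 4.1]{CFT}, where it is filled in by cylinders and clasp pieces in the $4$-ball; our homotopy is a three-dimensional counterpart of that construction. Finally, a similarly normalized sum of Seifert forms is used to compute slopes in~\cite[Section 4]{DFL}.

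\medbreak
Section~\ref{sec:Prelim} expresses the Blanchfield pairing through intersection numbers. Theorem~\ref{thm:main} is proved in Section~\ref{sec:Proof}. In Section~\ref{sec:Applications} we deduce Corollary~\ref{cor:hermitian} and recover the formula for knots.

\subsection*{Notation and conventions}
A bar stands for the involution $t_i\mapsto t_i^{-1}$, vectors are columns, and tensor products are over $\Z$. We set $u:=\prod_i(1-t_i)$, a unit of $\LS$. A curve which crosses a surface in the positive normal direction has intersection number $+1$ with it, in either order.

\section{Preliminaries}\label{sec:Prelim}

The material in this section is standard. We include it to fix the signs.

\subsection{Twisted homology}
Put $X:=S^3\sm L$; we identify its homology with that of $X_L$. Let $\widetilde X\to X$ be the $\Z^\mu$-cover in which a loop $\ell$ lifts to a path from a point to its translate by $\prod_i t_i^{\lk(\ell,L_i)}$. Localizing the singular chain complex of $\widetilde X$ gives a complex $C_*(X;\LS)$ of free $\LS$-modules, and likewise for subspaces and pairs. The \emph{support} of a chain always means its support in $X$. For $M=\LS$, $Q$ or $Q/\LS$, we regard cochains with coefficients in $M$ as $\LS$-linear maps $f$ from chains to $M$, with $\delta f=f\circ\partial$ and with the conjugate module structure.

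The \emph{equivariant intersection number} of transverse chains of complementary dimensions in $\widetilde X$ is
\[
a\cdot C:=\sum_{g\in\Z^\mu}\langle a,gC\rangle\,g,
\]
where $\langle-,-\rangle$ is the ordinary intersection number. It extends to $\LS$-chains, linearly in $a$ and antilinearly in $C$. If $a$ is a $1$-cycle whose support misses that of $\partial C$, then $a\cdot C$ is invariant under small perturbations, so it is defined without transversality.

We use two familiar facts. First, for $2$-chains $\tau$ and $C$ in general position, counting the ends of the arcs of intersection gives $\partial\tau\cdot C=\tau\cdot\partial C$. Second, let $\PD$ denote the composition
\[
H_1(X_L;\LS)\to H_1(X_L,\partial X_L;\LS)\cong H^2(X_L;\LS)
\]
of the natural map and Poincar\'e duality. If a $1$-cycle $b$ is in general position with respect to a triangulation of $X_L$, then $\PD[b]$ is represented by the simplicial cocycle $\tau\mapsto\tau\cdot b$.

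\subsection{The Blanchfield pairing}
Let $\BS\colon H^1(X_L;Q/\LS)\to H^2(X_L;\LS)$ be the Bockstein homomorphism of $0\to\LS\to Q\to Q/\LS\to0$. If $[b]$ is a torsion class, then $\PD[b]$ vanishes in $H^2(X_L;Q)$ and so lies in the image of $\BS$.

\begin{definition}
For $[a],[b]\in TH_1(X_L;\LS)$, set $\Bl(L)([a],[b]):=f(a)$, where $f$ is a $Q/\LS$-valued cocycle with $\BS[f]=\PD[b]$.
\end{definition}

Two choices of $[f]$ differ by the reduction of a $Q$-valued class, and such a class vanishes on torsion. So the pairing is well defined, and it is the one considered in~\cite[Section 2.2]{Conway}. The next lemma recovers Blanchfield's original description~\cite{Blanchfield}.

\begin{lemma}\label{lem:intersection}
Let $a,b\in C_1(X;\LS)$ be cycles with disjoint supports which represent torsion classes. If $\partial C=sb$ with $0\neq s\in\LS$, then $\Bl(L)([a],[b])=\overline{s}^{\,-1}(a\cdot C)$ in $Q/\LS$.
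\end{lemma}

\begin{proof}
We may assume that all the chains lie in the interior of $X_L$. After a small perturbation, we can triangulate $X_L$ so that $a$ is simplicial while $b$ and $C$ are in general position. The $Q$-valued $1$-cochain $f(\sigma):=\overline{s}^{\,-1}(\sigma\cdot C)$ satisfies
\[
\delta f(\tau)=\overline{s}^{\,-1}(\partial\tau\cdot C)=\overline{s}^{\,-1}(\tau\cdot sb)=\tau\cdot b .
\]
Hence $f$ reduces modulo $\LS$ to a cocycle whose Bockstein is $\PD[b]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:Proof}

Let $F$ be any C-complex for $L$, and let $K$ be the union of its clasps. We filter $X$ by the open sets
\[
Y:=S^3\sm F\ \subset\ Z:=S^3\sm(L\cup K)\ \subset\ X .
\]
The difference $F^\circ:=Z\sm Y$ is the disjoint union of the oriented surfaces $F_i^\circ:=F_i\sm(L\cup K)$, and $X\sm Z$ consists of one open arc for each clasp.

The linking number of a loop with $L_i$ is its intersection number with $F_i$. We can therefore identify $Y$ with a lift to $\widetilde X$, in such a way that a path crossing $F_i$ positively passes from a translate $gY$ to $t_igY$. In particular $C_*(Y;\LS)=\LS\otimes C_*(Y)$. We extend the linking number of $S^3$ sesquilinearly to cycles in $\LS\otimes C_1(S^3)$. By Alexander duality, the map $[a]\mapsto(\lk(a,\gamma_l))_l$ identifies $H_1(Y;\LS)$ with $\LS^n$. The inclusion of $Y$ thus induces a homomorphism
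\[
\iota\colon\LS^n\to H_1(X;\LS).
\]
We will show that $u^{-1}\iota$ induces the required isometry.

\subsection{Averaging the push-offs}\label{sub:average}
Fix an open neighborhood $N$ of $F$ in $S^3$. Everything in this subsection takes place inside $N$.

A clasp between $F_i$ and $F_j$ has a neighborhood with coordinates $(x,y,z)\in\R^3$, disjoint from the other surfaces, in which
\[
F_i=\{z=0,\ x\le1\},\qquad F_j=\{y=0,\ x\ge-1\},
\]
with positive normals $\partial_z$ and $\partial_y$ respectively. The chart need not preserve the orientation, so this covers clasps of both signs. We take these charts pairwise disjoint. In each of them, consider the points
\[
p=(-2,0,0)\in F_i^\circ,\quad q=(2,0,0)\in F_j^\circ,\quad p^\pm=(-2,0,\pm1),\quad q^\pm=(2,\pm1,0),
\]
and the oriented straight segments
\[
e=[p,q],\qquad I=[p^-,p^+],\qquad J=[q^-,q^+],\qquad e^{\alpha\beta}=[p^\alpha,q^\beta]\quad(\alpha,\beta\in\{\pm\}).
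\]
The \emph{edge} $e$ lies in $F$ and runs along the clasp. Its four push-offs $e^{\alpha\beta}$ lie in $Y$. Choose a tubular neighborhood $\R\times F^\circ\subset Z\cap N$, with $\R$ pointing in the positive normal direction, such that $[-1,1]\times p=I$ and $[-1,1]\times q=J$ at every clasp. For a singular simplex $\sigma$ in $F^\circ$, write $\sigma^\pm:=\{\pm1\}\times\sigma$.

Let $E_*\subset\LS\otimes C_*(F)$ be the subcomplex spanned by $E^\circ_*:=\LS\otimes C_*(F^\circ)$ and the edges. Then
\begin{equation}\label{eq:E}
H_*(E)=\LS\otimes H_*(F).
\end{equation}
Indeed, $F_i^\circ$ is obtained from $F_i$ by deleting the boundary and some disjoint slits issuing from it, so $F_i^\circ\to F_i$ is a homotopy equivalence. Moreover, $F$ is obtained from $\bigsqcup_iF_i$ by identifying two arcs for each clasp, which up to homotopy amounts to attaching a $1$-cell. So the edges form a basis of $H_*(F,F^\circ)$, and~\eqref{eq:E} follows.

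The map $i^\eps$ is induced by the chain map $i^\eps\colon E_*\to C_*(Y;\LS)$ which sends a simplex $\sigma$ in $F_i^\circ$ to $\sigma^{\eps_i}$, and an edge $e$ from $F_i$ to $F_j$ to $e^{\eps_i\eps_j}$. Every cycle $\gamma\in E_1$ is homologous to $i^\eps\gamma$ in $\LS\otimes C_*(N)$: move along the normal fibers, and use straight-line homotopies for the edges. Define
\[
P:=\sum_\eps c_\eps\,i^\eps,\qquad\text{where}\quad c_\eps:=\prod_{k=1}^\mu\frac1{1-t_k^{-\eps_k}}=\frac1{u\overline u}\prod_{k=1}^\mu(1-t_k^{\eps_k}).
\]
The two possible values of the factor $(1-t_k^{-\eps_k})^{-1}$ are $t_k/(t_k-1)$ and $-1/(t_k-1)$, and their sum is $1$. It follows that
\begin{equation}\label{eq:P}
\sum_\eps c_\eps=1,\qquad P\sigma=\frac{t_i\sigma^+-\sigma^-}{t_i-1},\qquad
Pe=\frac{t_it_je^{++}-t_ie^{+-}-t_je^{-+}+e^{--}}{(t_i-1)(t_j-1)}.
\end{equation}

\begin{lemma}\label{lem:homotopy}
There is a $\LS$-linear map $\Phi\colon E_*\to C_{*+1}(X;\LS)$, with values supported in $N$, such that $\partial\Phi+\Phi\partial=P$. It induces isomorphisms $\LS\otimes H_k(F)\cong H_{k+1}(X,Y;\LS)$ for all $k$.
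\end{lemma}

\begin{proof}
For a simplex $\sigma$ in $F_i^\circ$, lift the prism $[-1,1]\times\sigma$ so that it runs from $\sigma^-$ to $t_i\sigma^+$, and set
\[
\Phi\sigma:=\frac{[-1,1]\times\sigma}{t_i-1}.
\]
The boundary formula for prisms and~\eqref{eq:P} give $\partial\Phi\sigma+\Phi\partial\sigma=P\sigma$. In particular, $\Phi p=I/(t_i-1)$ and $\Phi q=J/(t_j-1)$, where $I$ and $J$ are lifted so as to start at $p^-$ and $q^-$.

Now consider an edge $e$. The six segments $I$, $J$, $e^{\alpha\beta}$ form the $1$-skeleton of the tetrahedron with vertices $p^\pm,q^\pm$. The plane $x=0$ cuts this tetrahedron in a square, which misses $L$ and meets the clasp transversely in one point. Attach four flaps to the sides of the square: the parts $x\le0$ of the two faces containing $I$, and the parts $x\ge0$ of the two faces containing $J$. In our chart,
\[
L\cup K=\{x=1,\ z=0\}\cup\{x=-1,\ y=0\}\cup\{|x|\le1,\ y=z=0\}.
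\]
The first two flaps miss this set, because they lie in $x\le0$ and meet the plane $y=0$ only where $x=-2$. By symmetry, so do the other two. The square and its flaps therefore form a singular disc in $X$ which meets $K$ exactly once, transversely.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,every node/.style={font=\small}]
\fill[gray!20] (-1,-1) rectangle (1,1);
\draw[gray] (-1,-1) rectangle (1,1);
\draw[thick] (-3,-1)--(-1,-1)--(-1,-2.4)--(1,-2.4)--(1,-1)--(3,-1)--(3,1)--(1,1)--(1,2.4)--(-1,2.4)--(-1,1)--(-3,1)--cycle;
\draw[dashed] (-3,0)--(3,0);
\draw[dashed] (0,-2.4)--(0,2.4);
\foreach \a/\b in {-3/-1,-1/-2.4,1/-2.4,3/-1,3/1,1/2.4,-1/2.4,-3/1,0/0} \fill (\a,\b) circle (2pt);
\node[left] at (-3,-1) {$p^-$};
\node[below left] at (-1,-2.4) {$q^-$};
\node[below right] at (1,-2.4) {$t_jq^+$};
\node[right] at (3,-1) {$t_jp^-$};
\node[right] at (3,1) {$t_it_jp^+$};
\node[above right] at (1,2.4) {$t_it_jq^+$};
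\node[above left] at (-1,2.4) {$t_iq^-$};
\node[left] at (-3,1) {$t_ip^+$};
\node[left] at (-3,0) {$I$};
\node[right] at (3,0) {$t_jI$};
\node[below] at (0,-2.4) {$J$};
\node[above] at (0,2.4) {$t_iJ$};
\node[below left] at (-1,-1) {$e^{--}$};
\node[below right] at (1,-1) {$t_je^{-+}$};
\node[above right] at (1,1) {$t_it_je^{++}$};
\node[above left] at (-1,1) {$t_ie^{+-}$};
\node[above] at (2,0) {$F_i$};
\node[right] at (0,1.7) {$F_j$};
\end{tikzpicture}
\caption{The disc $D$, unfolded. The dashed lines lie over $F$ and cross over the clasp.}
\label{fig:disc}
\end{figure}

The boundary of this disc is an octagon which runs once along each $e^{\alpha\beta}$ and twice along each of $I$ and $J$. It crosses $F_i$ only along $I$, and $F_j$ only along $J$. Hence the disc has a lift $D$, shown in Figure~\ref{fig:disc}, whose oriented boundary visits in turn
\[
p^-,\quad q^-,\quad t_jq^+,\quad t_jp^-,\quad t_it_jp^+,\quad t_it_jq^+,\quad t_iq^-,\quad t_ip^+,\quad p^- .
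\]
Regarding $D$ as a singular chain, we obtain
\[
\partial D=\big(t_it_je^{++}-t_ie^{+-}-t_je^{-+}+e^{--}\big)+(t_j-1)I-(t_i-1)J .
\]
We set $\Phi e:=D/((t_i-1)(t_j-1))$. By~\eqref{eq:P}, we have $\partial\Phi e=Pe+\Phi p-\Phi q=Pe-\Phi\partial e$. This proves the first assertion.

Since $P$ takes values in $C_*(Y;\LS)$, the map $\Phi$ induces, up to the sign of the differentials, a morphism of short exact sequences of chain complexes
\[
\xymatrix@R0.55cm@C0.6cm{
0\ar[r]&E_*^\circ\ar[r]\ar[d]&E_*\ar[r]\ar[d]&E_*/E_*^\circ\ar[r]\ar[d]&0\\
0\ar[r]&C_{*+1}(Z,Y;\LS)\ar[r]&C_{*+1}(X,Y;\LS)\ar[r]&C_{*+1}(X,Z;\LS)\ar[r]&0.}
\]
By excision, the pair $(Z,Y)$ can be replaced by $(\R,\R\sm0)\times F^\circ$, over which the cover is trivial. On each $F_i^\circ$, the left arrow is a unit times the cross product with $[-1,1]$, so it is an isomorphism on homology. Likewise, $(X,Z)$ can be replaced by one copy of $(\R^2,\R^2\sm0)\times\R$ for each clasp. Thus $H_*(X,Z;\LS)$ is free with the discs $D$ as a basis. As $E_*/E_*^\circ$ is free on the edges, the right arrow is also an isomorphism on homology. The five lemma and~\eqref{eq:E} give the second assertion.
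\end{proof}

\subsection{The module and the pairing}
We apply Lemma~\ref{lem:homotopy} twice, first to identify the torsion module and then to compute the pairing.

\begin{proposition}\label{prop:module}
The map $\iota$ induces an isomorphism $\Tors(\LS^n/H^T\LS^n)\cong TH_1(X;\LS)$.
\end{proposition}

\begin{proof}
For a cycle $\gamma\in E_1$ we have $\partial\Phi\gamma=P\gamma$. So Lemma~\ref{lem:homotopy} turns the exact sequence of the pair $(X,Y)$ into
\[
\LS\otimes H_1(F)\xrightarrow{\ P\ }H_1(Y;\LS)\xrightarrow{\ \iota\ }H_1(X;\LS)\longrightarrow\LS\otimes H_0(F).
\]
In our bases $i^\eps$ has matrix $(A^\eps)^T$, so $P$ has matrix $(u\overline u)^{-1}H^T$. Hence $\iota$ embeds $\LS^n/H^T\LS^n$ in $H_1(X;\LS)$. The image contains every torsion element, because $\LS\otimes H_0(F)$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v,w\in\LS^n$ represent torsion elements of $\LS^n/H^T\LS^n$, and write $sw=H^Tw_0$ with $s\neq0$. Represent $v$ and $w$ by cycles $a,b\in C_1(Y;\LS)$ with disjoint supports. Carry out the construction of Subsection~\ref{sub:average} with $N$ the complement in $S^3$ of the support of $a$; the map $\iota$ does not depend on this choice.

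Let $\gamma\in E_1$ be a cycle whose class has coordinates $u\overline u\,w_0$ in the basis $\gamma_1,\dots,\gamma_n$. Then $P\gamma$ represents $H^Tw_0=sw$ in $H_1(Y;\LS)$. So there is a chain $C\in C_2(Y;\LS)$ with $\partial C=sb-P\gamma$, and therefore
\[
\partial(C+\Phi\gamma)=sb .
\]
We intersect $a$ with the two summands. Since $\Phi\gamma$ is supported in $N$, we have $a\cdot\Phi\gamma=0$. Since $a$ and $C$ are chains in $Y$, whose translates in $\widetilde X$ are disjoint, $a\cdot C$ can be computed in $S^3$:
\[
a\cdot C=\lk(a,\partial C)=\overline s\,\lk(a,b)-\lk(a,P\gamma).
\]
Each $i^\eps\gamma$ is homologous to $\gamma$ in $N$, and the weights $c_\eps$ add up to $1$. Consequently
\[
\lk(a,P\gamma)=\lk(a,\gamma)=u\overline u\;v^T\overline{w_0}.
\]
As $\lk(a,b)$ lies in $\LS$, Lemma~\ref{lem:intersection} and~\eqref{eq:lambda} give
\begin{equation}\label{eq:final}
\Bl(L)(\iota v,\iota w)=-\frac{u\overline u}{\overline s}\,v^T\overline{w_0}=-u\overline u\,\lambda_H([v],[w])\ \in Q/\LS .
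\end{equation}
This holds for all the choices allowed in~\eqref{eq:lambda}, so $\lambda_H$ is well defined. By Proposition~\ref{prop:module} and sesquilinearity, $u^{-1}\iota$ induces an isometry from $-\lambda_H$ to $\Bl(L)$.
\end{proof}

\section{Applications}\label{sec:Applications}

\subsection{Hermitian symmetry}
We prove Corollary~\ref{cor:hermitian} as in~\cite{Conway}. The symmetry of linking numbers gives $A^{-\eps}=(A^\eps)^T$, and so $\overline H=H^T$. The first expression in~\eqref{eq:lambda} then shows that $\overline{\lambda_H([w],[v])}=\lambda_H([v],[w])$. By Theorem~\ref{thm:main}, the same is true of $\Bl(L)$.

\subsection{Knots}
Let $L$ be a knot, let $F$ be a connected Seifert surface, and put $A:=A^-$. Then $u=1-t$ and $H=(1-t^{-1})(A-tA^T)$, which has non-zero determinant. Thus $\iota$ identifies $H_1(X_L;\LS)$ with $\LS^n/(tA-A^T)\LS^n$, and~\eqref{eq:final} becomes
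\[
\Bl(L)(\iota v,\iota w)=-u\overline u\;v^TH^{-1}\overline w=v^T(t-1)(A-tA^T)^{-1}\overline w .
\]
This is the formula of Friedl and Powell~\cite[Theorem 1.4]{FriedlPowell} over $\LS$, with the same generators and the same sign.

\begin{thebibliography}{99}

\bibitem{Blanchfield}
R.~C. Blanchfield, \emph{Intersection theory of manifolds with operators with applications to knot theory}, Ann. of Math. (2) \textbf{65} (1957), 340--356.

\bibitem{Cimasoni}
D.~Cimasoni, \emph{A geometric construction of the Conway potential function}, Comment. Math. Helv. \textbf{79} (2004), 124--146.

\bibitem{CCS}
D.~Cimasoni, A.~Conway and G.~Simian, \emph{Algebraic concordance of links}, arXiv:2607.25972.

\bibitem{CimasoniFlorens}
D.~Cimasoni and V.~Florens, \emph{Generalized Seifert surfaces and signatures of colored links}, Trans. Amer. Math. Soc. \textbf{360} (2008), 1223--1264.

\bibitem{CochranOrr}
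T.~D. Cochran and K.~E. Orr, \emph{Homology boundary links and Blanchfield forms: concordance classification and new tangle-theoretic constructions}, Topology \textbf{33} (1994), 397--427.

\bibitem{Conway}
A.~Conway, \emph{An explicit computation of the Blanchfield pairing for arbitrary links}, Canad. J. Math. \textbf{70} (2018), 983--1007; corrected version, arXiv:1706.00226.

\bibitem{CFT}
A.~Conway, S.~Friedl and E.~Toffoli, \emph{The Blanchfield pairing of colored links}, Indiana Univ. Math. J. \textbf{67} (2018), 2151--2180; arXiv:1609.08057.

\bibitem{Cooper}
D.~Cooper, \emph{The universal abelian cover of a link}, in: Low-dimensional topology (Bangor, 1979), London Math. Soc. Lecture Note Ser. \textbf{48}, Cambridge Univ. Press, 1982, 51--66.

\bibitem{DMO}
C.~W. Davis, T.~Martin and C.~Otto, \emph{Moves relating C-complexes: a correction to Cimasoni's ``A geometric construction of the Conway potential function''}, arXiv:2105.10495.

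\bibitem{DFL}
A.~Degtyarev, V.~Florens and A.~G. Lecuona, \emph{Slopes of links and signature formulas}, arXiv:2002.02790.

\bibitem{FriedlPowell}
S.~Friedl and M.~Powell, \emph{A calculation of Blanchfield pairings of $3$-manifolds and knots}, Mosc. Math. J. \textbf{17} (2017), 59--77; arXiv:1512.04603.

\bibitem{Hillman}
J.~A. Hillman, \emph{Alexander ideals of links}, Lecture Notes in Math. \textbf{895}, Springer, 1981.

\bibitem{Kearton}
C.~Kearton, \emph{Blanchfield duality and simple knots}, Trans. Amer. Math. Soc. \textbf{202} (1975), 141--160.

\bibitem{Levine}
J.~Levine, \emph{Knot modules. I}, Trans. Amer. Math. Soc. \textbf{229} (1977), 1--50.

\bibitem{PY}
J.~H. Przytycki and A.~Yasuhara, \emph{Linking numbers in rational homology $3$-spheres, cyclic branched covers and infinite cyclic covers}, arXiv:math/0111203.

\end{thebibliography}

\end{document}
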